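\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\def\pa{\partial}
\def\Om{\Omega}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\im{\operatorname{Im}}

\title{Matzoh ball soup in a Riemannian manifold:\\ the role of radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat flow in a non-compact Riemannian manifold that starts from the characteristic function of the complement of a bounded domain $\Om$. The manifold is only required to satisfy the limiting absorption principle and Rellich's uniqueness theorem; it need not have any isometry. We prove that, if the boundary of one open subset of $\Om$ is isothermic at all times, then $\Om$ is, up to a null set, a smooth domain with the constant flow property. For analytic metrics it is therefore an isoparametric tube. No regularity of either set is assumed. In a symmetric space of non-compact type, the rank must be one and $\Om$ must be a geodesic ball. A companion theorem treats surfaces enclosing arbitrary initial data. For the initial-boundary value problem the analogous statement is false, and we give explicit analytic counterexamples.
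\end{abstract}

\section{Introduction}

Let $M$ be a smooth, complete, connected and non-compact Riemannian manifold of dimension $N\ge2$, and let $\Om\subset M$ be a bounded domain. We are concerned with the initial-boundary value problem
\begin{equation}\label{ibvp}
\pa_tu=\Delta u\ \mbox{ in }\Om\times(0,+\infty),\qquad u=1\ \mbox{ on }\pa\Om\times(0,+\infty),\qquad u=0\ \mbox{ on }\Om\times\{0\},
\end{equation}
and, above all, with the Cauchy problem
\begin{equation}\label{cauchy}
\pa_tu=\Delta u\ \mbox{ in }M\times(0,+\infty),\qquad u=\chi_{M\setminus\Om}\ \mbox{ on }M\times\{0\}.
\end{equation}
By the solution of \eqref{cauchy} we mean $u=1-e^{t\Delta}\chi_\Om$; it is the only bounded one if $M$ is stochastically complete. A set is {\it stationary} for $u$ if $u(\cdot,t)$ is constant on it for every $t>0$. The constant may depend on $t$.

A smooth bounded domain has the {\it constant flow property} if the normal derivative of the solution of \eqref{ibvp} is constant on its boundary at each time. It is an {\it isoparametric tube} if it is a solid tube of constant radius around a closed connected minimal submanifold (possibly a point), and the hypersurfaces equidistant from its boundary are smooth and of constant mean curvature. The two notions are linked by a theorem of Savo.

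\begin{thmA}[\cite{Sa}]
If the metric is real analytic, a smooth bounded domain has the constant flow property if and only if it is an isoparametric tube.
\end{thmA}

The Matzoh ball soup problem goes back to Klamkin. Alessandrini \cite{Al} solved it by showing that a bounded conductor in $\RR^N$ is a ball if all its isothermic surfaces are stationary. Magnanini and Sakaguchi discovered that one stationary surface is enough \cite{MS1}. They extended this to problem \eqref{cauchy}, to nonlinear diffusion and to the other space forms \cite{MS2}, and then removed the smoothness of $\pa\Om$ \cite{MS3}. Stationary boundaries were studied in \cite{MPS}, and stationary surfaces with $\pa\Om$ unbounded in \cite{MPeS}.

The theorems for bounded conductors all end with Alexandrov's sphere theorem or with the method of moving planes, so they need many reflections. Complex hyperbolic space already has no totally geodesic hypersurface, and to our knowledge Alexandrov's theorem is unknown there. The Riemannian results that we know, such as Theorem A and those of \cite{BS,CP}, impose the overdetermining condition on $\pa\Om$ itself.

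We show that, for problem \eqref{cauchy}, the symmetries of the ambient space are not needed. What matters is that waves radiate to infinity. Let $L=-\Delta$, let $\lambda_0\ge0$ be the bottom of its spectrum in $L^2(M)$, and set $R(z)=(L-z)^{-1}$. Brackets $\langle\cdot,\cdot\rangle$ denote the bilinear duality pairing. We call $M$ {\it radiating} if $L$ has no eigenvalues and the following hold for every real $f\in H^{-1}(M)$ with compact support.
\begin{enumerate}[(R1)]
\item The map $z\mapsto R(z)f\in H^1_{loc}(M)$ extends continuously from $\{\im z>0\}$ to the half-line $(\lambda_0,+\infty)$. We write $R_+(\mu)f$ for its value at $\mu>\lambda_0$.
\item If $\im\langle R_+(\mu)f,f\rangle=0$, then $R_+(\mu)f$ has compact support.
\end{enumerate}
These are the limiting absorption principle and Rellich's theorem. They hold in $\RR^N$ and in all symmetric spaces of non-compact type (see the Appendix). They are also classical for arbitrary metrics on $\RR^N$ that are Euclidean outside a compact set, and for asymptotically conic manifolds \cite{Me}.

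\begin{theorem}\label{th:inside}
Let $M$ be radiating, let $\Om$ be a bounded domain, and let $u$ be the solution of \eqref{cauchy}. Suppose that $\pa D$ is stationary for some non-empty open set $D\subset\Om$.

Then the interior $\Om^*$ of $\overline\Om$ differs from $\Om$ by a null set, $\pa\Om^*$ is a smooth stationary hypersurface, and $\Om^*$ has the constant flow property. If the metric is real analytic, $\Om^*$ is an isoparametric tube.
\end{theorem}

Nothing is assumed about $\pa\Om$ or $\pa D$, and $D=\Om$ is allowed. Some hypothesis on $M$ is needed: if a reflection exchanges two halves of a closed manifold, their common boundary keeps the temperature $1/2$, whatever their shape.

Next, the stationary surface may enclose the initial data. In that case the data can be arbitrary and may change sign.

\begin{theorem}\label{th:outside}
Let $M$ be radiating, and let $G$ be a smooth bounded domain such that $M\setminus\overline G$ has no bounded component. Let $f\in L^2(M)$ be real, non-zero and compactly supported in $G$.

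If $\pa G$ is stationary for $e^{t\Delta}f$, then $G$ has the constant flow property. If the metric is real analytic, $G$ is an isoparametric tube.
\end{theorem}

In symmetric spaces we obtain a complete answer.

\begin{corollary}\label{cor}
Let $M$ be a symmetric space of non-compact type.
\begin{enumerate}[\rm (I)]
\item Let $\Om=\Om^*$ be a bounded domain and let $u$ solve \eqref{cauchy}. Suppose either that $\pa D$ is stationary for some non-empty open set $D\subset\Om$, or that $M\setminus\overline\Om$ is connected and some piece of $C^1$ hypersurface in $\Om$, however small, is stationary. Then $M$ has rank one and $\Om$ is a geodesic ball.
\item Under the assumptions of Theorem \ref{th:outside}, $M$ has rank one, $G$ is a geodesic ball, and $f$ is radial about its center.
\end{enumerate}
\end{corollary}

Conversely, in rank one all spheres concentric with a geodesic ball are stationary. So the theorem of Magnanini and Sakaguchi for \eqref{cauchy} holds in the complex, quaternionic and octonionic hyperbolic spaces, while in higher rank no such conductor exists.

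In space forms, problems \eqref{ibvp} and \eqref{cauchy} have always been treated together. In general they behave differently.

\begin{theorem}\label{th:counter}
Let $N\ge3$ and $n\ge3$. On $\overline\Om=[0,n\pi]\times\mathbb T^{N-1}$, with first coordinate $r$, there are real analytic metrics, arbitrarily close to a flat one, with the following properties. Each torus $\{r=j\pi\}$, $0<j<n$, and the whole boundary of $D=\{\pi<r<(n-1)\pi\}$ are stationary for the solution of \eqref{ibvp}. However, $\Om$ does not have the constant flow property, and the mean curvature of $\{r=0\}$ is not constant.
\end{theorem}

Let us outline the proof of Theorem \ref{th:inside}. The Laplace transform of $u$ has a branch cut along the spectrum of $L$. Because of the stationary surface, inside $\Om$ the cut is carried by a scalar factor, and it disappears when we divide by the heat content. The quotient has poles only at frequencies where nothing is radiated. By (R2), the residues there have constant Cauchy data on the outer boundary of $\Om$. Hence the oscillation of the Cauchy data of the quotient is an entire function, and Liouville's theorem shows that it vanishes.

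The link between non-radiating frequencies and overdetermined eigenfunctions is familiar from the Pompeiu problem \cite{Wi,BY}. Arguments of Liouville type with Weyl functions are standard in one-dimensional inverse spectral theory; see for instance \cite{GS}. Theorem \ref{th:counter} uses a matrix version of the double commutation method \cite{GT,CK}.

We do not know whether Corollary \ref{cor}\,(I) holds for problem \eqref{ibvp}. By Theorem \ref{th:counter}, a proof would have to use the geometry of the space.

Theorem \ref{th:inside} is proved in Section \ref{s2}, Theorem \ref{th:outside} and Corollary \ref{cor} in Section \ref{s3}, and Theorem \ref{th:counter} in Section \ref{s4}. The Appendix verifies (R1) and (R2) in symmetric spaces.

\section{Proof of Theorem \ref{th:inside}}\label{s2}

We use repeatedly the unique continuation property for $L-\mu$ \cite{Ar}. It implies that, in the situation of (R2), $R_+(\mu)f$ is real and vanishes on every unbounded component of $M\setminus\operatorname{supp}f$. We also need two elementary facts.

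\begin{lemma}\label{le:growth}
Let $F\subset\RR$ be locally finite, and let $h$ be holomorphic in $\CC\setminus F$ with
\begin{equation}\label{growth}
|h(z)|\le C(1+|z|)^k\,|\im z|^{-2}\qquad(z\notin\RR).
\end{equation}
Then $h$ is meromorphic in $\CC$. If $h$ is entire, it is a polynomial.
\end{lemma}

\begin{proof}
The mean of $\log|\im\zeta|$ over any circle of radius $r$ is at least $\log(r/2)$. Since $\log|h|$ is subharmonic, $|h(z)|\le4C(1+|z|+r)^kr^{-2}$ whenever $h$ is holomorphic near the closed disc of radius $r$ about $z$. Take $r=\frac12\operatorname{dist}(z,F)$ for the first claim and $r=1$ for the second.
\end{proof}

\begin{lemma}\label{le:layer}
Let $U$ be an open set which, near $x_0\in\pa U$, is one side of a smooth hypersurface. For $s>0$ let $\Delta w_s=sw_s$ and $0\le w_s\le1$ in $U$, with $w_s=1$ on $\pa U$. Then $|\nabla w_s|/\sqrt s\to1$ as $s\to+\infty$, uniformly on $\pa U$ near $x_0$.
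\end{lemma}

\begin{proof}
Dilate by $\sqrt s$ about boundary points near $x_0$. By Schauder estimates, subsequences converge in $C^1_{loc}$, up to the boundary, to a bounded solution of $\Delta w=w$ in $\{y_N>0\}$ with boundary value $1$. The only such solution is $e^{-y_N}$.
\end{proof}

Write $\chi=\chi_\Om$ and, for $z\in\CC\setminus[\lambda_0,+\infty)$, set
$$
W_z=-zR(z)\chi,\qquad Z_z=1-W_z,\qquad m(z)=\int_\Om Z_z .
$$
For $z=\mu>\lambda_0$ the same symbols denote the limits from the upper half-plane. Then $(L-z)W_z=-z\chi$ in $M$, and so $(L-z)Z_z=0$ in $\Om$. For $s>0$ we have
$$
Z_{-s}=s\int_0^\infty e^{-st}u(\cdot,t)\,dt,\qquad 0<W_{-s}<1 .
$$

Iterating the interior $L^p$ estimates gives, for a compact set $K$ and a bounded open set $K'\supset K$,
\begin{equation}\label{elliptic}
\|w\|_{C^1(K)}\le C(1+|z|)^k\left(\|w\|_{L^2(K')}+\|(L-z)w\|_{L^\infty(K')}\right).
\end{equation}
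Hence $z\mapsto W_z\in C^1_{loc}(M)$ is holomorphic and, by (R1), continuous up to $(\lambda_0,+\infty)$ from above. By hypothesis $Z_{-s}$ is constant on $\pa D$. By analytic continuation, so is every $Z_z$, including the boundary values.

Let $\sigma$ be the spectral measure of $\chi$. It has mass $|\Om|$ and no atoms, and $\int\tau\,d\sigma(\tau)=+\infty$ because $\chi\notin H^1(M)$. We have
$$
m(z)=|\Om|+z\langle R(z)\chi,\chi\rangle=\int\frac{\tau}{\tau-z}\,d\sigma(\tau).
$$
Thus $m$ is positive and increasing on $(-\infty,\lambda_0)$, and
\begin{equation}\label{m}
|m(z)|\ge\frac{c\,|\im z|}{(1+|z|)^2},\qquad \lim_{s\to0^+}m(-s)=|\Om|,\qquad \lim_{s\to+\infty}s\,m(-s)=+\infty .
\end{equation}

Let $E$ be the union of the unbounded components of $M\setminus\overline\Om$, and let $\gamma=\pa E$. Then $M\setminus E$ is compact and $\varnothing\ne\gamma\subset\overline\Om$. Put
$$
\mathcal S=\{\mu>\lambda_0:\ m(\mu)=0\}.
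$$

\begin{lemma}\label{le:zeros}
If $\mu\in\mathcal S$, then $W_\mu=0$ and $\nabla W_\mu=0$ on $\gamma$. Every bounded subset of $\mathcal S$ is finite.
\end{lemma}

\begin{proof}
If $m(\mu)=0$, then $\im\langle R_+(\mu)\chi,\chi\rangle=0$. By (R2), $W_\mu$ is real and vanishes in $E$. As $W_\mu\in C^1$, the first claim follows.

Let $\psi_\mu=W_\mu-\chi$. Then $LW_\mu=\mu\psi_\mu$ and $\langle\psi_\mu,\chi\rangle=-m(\mu)=0$. For $\mu,\mu'\in\mathcal S$ we obtain
$$
\int_M\nabla W_\mu\cdot\nabla W_{\mu'}=\mu\langle\psi_\mu,\psi_{\mu'}\rangle=\mu'\langle\psi_\mu,\psi_{\mu'}\rangle .
$$
So the $\psi_\mu$ are mutually orthogonal, and $\|\nabla W_\mu\|_2^2=\mu\|\psi_\mu\|_2^2$. All the $W_\mu$ are supported in the compact set $M\setminus E$, so Poincar\'e's inequality gives
$$
|\Om|+\|\psi_\mu\|_2^2=\|W_\mu\|_2^2\le C\mu\|\psi_\mu\|_2^2 .
$$
For bounded $\mu$, therefore, $\|\psi_\mu\|_2$ is bounded below and $W_\mu/\|\psi_\mu\|_2$ is bounded in $H^1$. The orthonormal family $\psi_\mu/\|\psi_\mu\|_2$ is then precompact in $L^2$, hence finite.
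\end{proof}

The stationary surface enters only through the next lemma.

\begin{lemma}\label{le:real}
If $\mu\in(\lambda_0,+\infty)\setminus\mathcal S$, then $Z_\mu/m(\mu)$ and its gradient are real on $\overline\Om$.
\end{lemma}

\begin{proof}
The Dirichlet spectrum of the bounded open set $D$ is discrete. By continuity in $\mu$, we may assume that it does not contain $\mu$. A function in $C^1(M)$ that vanishes on $\pa D$ belongs to $H^1_0(D)$. If it also solves $(L-\mu)w=0$ in $\Om$, then it vanishes in $D$, and hence in the connected set $\Om$.

Let $A$ be the value of $Z_\mu$ on $\pa D$. If $A=0$, this remark gives $Z_\mu=0$ in $\Om$, contrary to $m(\mu)\ne0$. So $A\ne0$, and the same remark applied to $\im(Z_\mu/A)$ shows that $Z_\mu/A$ is real in $\Om$. Its integral $m(\mu)/A$ is real as well. Hence $Z_\mu/m(\mu)$ is real in $\Om$, and we conclude by $C^1$ continuity.
\end{proof}

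\begin{lemma}\label{le:liouville}
There are numbers $\beta(s)\in(0,1)$ and a continuous vector field $\xi$ along $\gamma$, independent of $s$, such that
\begin{equation}\label{cauchydata}
W_{-s}=\beta(s)\quad\mbox{and}\quad\nabla W_{-s}=s\,m(-s)\,\xi\quad\mbox{ on }\gamma,\ \mbox{ for every }s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,x'\in\gamma$ and $e\in T_xM$. Let $\ell(w)$ be either $w(x)-w(x')$ or $\nabla w(x)\cdot e$, and set
$$
h(z)=\frac{\ell(Z_z)}{m(z)}=-\frac{\ell(W_z)}{m(z)} .
$$
This function is holomorphic in $\CC\setminus[\lambda_0,+\infty)$ and satisfies $h(\bar z)=\overline{h(z)}$. By Lemma \ref{le:real} and Schwarz reflection, it extends holomorphically to $\CC\setminus(\mathcal S\cup\{\lambda_0\})$. Since $\|W_z\|_2\le|z|\,|\Om|^{1/2}/|\im z|$, estimates \eqref{elliptic} and \eqref{m} yield \eqref{growth}. By Lemmas \ref{le:growth} and \ref{le:zeros}, $h$ is meromorphic.

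There are in fact no poles. If $\mu\in\mathcal S$, then $\ell(W_{\mu+i\varepsilon})\to\ell(W_\mu)=0$ as $\varepsilon\to0^+$, by Lemma \ref{le:zeros}. Thus $h(\mu+i\varepsilon)=o(1/\varepsilon)$ by \eqref{m}. As $z$ increases to $\lambda_0$ along the real axis, $m(z)$ stays bounded below, and $(\lambda_0-z)\|R(z)\chi\|_2\to0$ because $\lambda_0$ is not an eigenvalue. Thus $h(z)=o(1/(\lambda_0-z))$. So $h$ is entire, and therefore a polynomial.

As $s\to0^+$ we have $\|W_{-s}\|_2\to0$, because $0$ is not an eigenvalue. By \eqref{elliptic}, $W_{-s}\to0$ in $C^1_{loc}$, so $h(0)=0$.

As $s\to+\infty$ we have $|W_{-s}|\le1$ and $|\Delta W_{-s}|\le s$. The gradient estimate on balls of radius $s^{-1/2}$ gives $|\nabla W_{-s}|\le C\sqrt s$ on $\gamma$. Moreover $1/m(-s)=o(s)$. For the first choice of $\ell$ we get $h(-s)=o(s)$, so $h\equiv0$. For the second we get $h(-s)=o(s^{3/2})$, so $h$ is a multiple of $z$. This is \eqref{cauchydata}, and $\xi=\nabla W_{-1}/m(-1)$ is continuous.
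\end{proof}

We now finish the proof. Write $W=W_{-s}$ and $\beta=\beta(s)$.

\smallskip
\noindent{\it Regularity of $\gamma$.} Testing $(L+s)W=s\chi$ with $(W-\beta-\varepsilon)^+\chi_E\in H^1(M)$, for $\varepsilon>0$, shows that $W\le\beta$ in $E$. Since $\Delta W=sW>0$ there, in fact $W<\beta$ in $E$. The points of $\gamma$ touched by a small ball contained in $E$ are dense in $\gamma$, and at each of them $\nabla W\ne0$ by Hopf's lemma. Hence $\gamma'=\{x\in\gamma:\xi(x)\ne0\}$ is dense in $\gamma$.

Let $x\in\gamma'$. The $C^1$ hypersurface $\{W=\beta\}$ divides a small neighborhood of $x$ into two connected pieces. The piece $\{W<\beta\}$ meets $E$ but not $\pa E$, and the other does not meet $E$. So $E$ coincides with $\{W<\beta\}$ near $x$. By uniqueness of the Laplace transform, $\gamma$ is stationary for $u$. Also $\nabla u(x,t)\ne0$ for some $t$, since $\nabla W(x)\ne0$. Thus, near $x$, $\gamma$ is a regular level set of the smooth function $u(\cdot,t)$.

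Lemma \ref{le:layer}, applied to $W/\beta$ in $E$, now gives
$$
|\xi(x)|=\lim_{s\to+\infty}\frac{\beta(s)}{\sqrt s\,m(-s)} .
$$
The right-hand side does not depend on $x\in\gamma'$. By density and continuity, $|\xi|$ is a positive constant on all of $\gamma$. Hence $\gamma'=\gamma$, and $\hat\Om=M\setminus\overline E$ is a smooth bounded open set that contains $\Om$ and has boundary $\gamma$.

\smallskip
\noindent{\it Absence of holes.} By the divergence theorem,
$$
-s\,m(-s)\,|\xi|\,|\gamma|=\int_{\hat\Om}\Delta W=s\int_{\hat\Om}(W-\chi)=s\int_{\hat\Om\setminus\Om}W-s\,m(-s),
$$
where $|\gamma|$ is the area of $\gamma$. That is,
$$
\int_{\hat\Om\setminus\Om}W_{-s}=\left(1-|\xi|\,|\gamma|\right)m(-s).
$$
Letting $s\to0^+$ gives $|\xi|\,|\gamma|=1$. As $W>0$, the set $\hat\Om\setminus\Om$ is null. Consequently $\hat\Om=\Om^*$, and this set is connected.

\smallskip
\noindent{\it Constant flow.} The function $Z_{-s}/(1-\beta(s))$ solves $\Delta w=sw$ in $\Om^*$ and equals $1$ on $\gamma$. It therefore equals $s\int_0^\infty e^{-st}U(\cdot,t)\,dt$, where $U$ solves \eqref{ibvp} in $\Om^*$. Its normal derivative is constant on $\gamma$ for every $s>0$, hence so is that of $U(\cdot,t)$ for every $t>0$. The last assertion of the theorem follows from Theorem A. \qed

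\section{Proofs of Theorem \ref{th:outside} and Corollary \ref{cor}}\label{s3}

Let $\Gamma=\pa G$ and $E=M\setminus\overline G$, and let $\nu$ be the outward unit normal to $G$. We identify a function $g$ on $\Gamma$ with the measure $g\,dS\in H^{-1}(M)$; in particular $1_\Gamma$ stands for $dS$. Let $R_G(z)$ be the Dirichlet resolvent of $G$, extended by zero outside $G$.

The Dirichlet spectra of $G$ and $E$ lie in $[\lambda_0,+\infty)$. For $z$ outside this half-line, let $P_z\in H^1(M)$ be equal to $1$ on $\Gamma$ and solve $(L-z)P_z=0$ in $G\cup E$. Then
$$
(L-z)P_z=j_z,\qquad\mbox{where }\ j_z=\pa_\nu P_z|_G-\pa_\nu P_z|_E ,
$$
and
$$
J(z):=\int_\Gamma j_z\,dS=\int_M\left(|\nabla P_z|^2-z|P_z|^2\right).
$$
Thus $-J$ maps the upper half-plane into itself. Its integral representation gives $|J(z)|\ge c\,|\im z|(1+|z|)^{-2}$.

For real $z<\lambda_0$, $J(z)$ is the minimum of the last integral among all functions in $H^1(M)$ equal to $1$ on $\Gamma$. So $J$ is positive and concave there, whence
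\begin{equation}\label{J}
J(z)\ge c\,(\lambda_0-z)\qquad(-1<z<\lambda_0).
\end{equation}

Set $h_z=j_z/J(z)\in C(\Gamma)$. The resolvent bound and boundary elliptic estimates give $\|j_z\|_{C(\Gamma)}\le C(1+|z|)^k/|\im z|$, so $h_z(x)$ satisfies \eqref{growth} for each $x\in\Gamma$. Moreover,
\begin{equation}\label{single}
\int_\Gamma h_z\,dS=1,\qquad R(z)h_z=P_z/J(z).
\end{equation}

\begin{lemma}\label{le:h}
Under the assumptions of Theorem \ref{th:outside}, $h_z\equiv1/|\Gamma|$.
\end{lemma}

\begin{proof}
By the Laplace transform and analytic continuation, $R(z)f$ has a constant value $A(z)$ on $\Gamma$. Hence
$$
R(z)f=A(z)P_z+R_G(z)f .
$$
Here $A\not\equiv0$. Otherwise $R(z)f=R_G(z)f$ would have a pole, and $L$ would have an eigenvalue. Applying $L-z$ gives $A(z)j_z=-\pa_\nu R_G(z)f$, so
$$
h_z=\frac{\pa_\nu R_G(z)f}{\int_\Gamma\pa_\nu R_G(z)f\,dS}.
$$
This extends $h_z$ to a meromorphic function on $\CC$ with values in $C(\Gamma)$. It is real for real $z$, and its poles lie in $[\lambda_0,+\infty)$.

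Suppose that $\mu$ is a pole of order $p\ge1$, so that $(z-\mu)^ph_z\to g\ne0$ as $z\to\mu$. The function $g$ is real and has mean zero. By \eqref{single}, $R(z)h_z$ is constant on $\Gamma$, and therefore
\begin{equation}\label{orth}
\langle h_z,R(z)g\rangle=\langle R(z)h_z,g\rangle=0 .
\end{equation}

Let first $\mu>\lambda_0$. Multiplying \eqref{orth} by $(z-\mu)^p$ and letting $z\to\mu$ from above, we find $\langle g,R_+(\mu)g\rangle=0$. By (R2), $\Phi=R_+(\mu)g$ is real and vanishes in $E$, hence on $\Gamma$. Since $g=(L-\mu)\Phi$, we have
$$
R(z)g=\Phi+(z-\mu)R(z)\Phi .
$$
So \eqref{orth} becomes $\langle h_z,R(z)\Phi\rangle=0$. Passing to the limit again,
$$
0=\langle g,R_+(\mu)\Phi\rangle=\langle R_+(\mu)g,\Phi\rangle=\int_M\Phi^2 .
$$
Thus $g=0$, a contradiction.

Let now $\mu=\lambda_0$. For $-1<z<\lambda_0$, the spectral theorem, \eqref{single} and \eqref{J} give
$$
\langle R(-1)h_z,h_z\rangle\le\langle R(z)h_z,h_z\rangle=\frac1{J(z)}\le\frac C{\lambda_0-z}.
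$$
The left-hand side is asymptotic to $(\lambda_0-z)^{-2p}\langle R(-1)g,g\rangle$, and $\langle R(-1)g,g\rangle>0$. This is again a contradiction.

So $h_z(x)$ is entire, and it is a polynomial in $z$ by Lemma \ref{le:growth}. By Lemma \ref{le:layer}, $j_{-s}/\sqrt s\to2$ uniformly on $\Gamma$ as $s\to+\infty$. Hence $h_{-s}(x)\to1/|\Gamma|$, and the polynomial is this constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:outside}]
Let $\mu$ be a Dirichlet eigenvalue of $G$ such that the projection $\Phi_\mu$ of the constant $1$ on its eigenspace is not zero. We have $\mu>\lambda_0$. Indeed, otherwise $\Phi_\mu$, extended by zero, would minimize the Rayleigh quotient of $M$, and $\lambda_0$ would be an eigenvalue of $L$.

In $G$ we have $P_z=1+zR_G(z)1$, so $(\mu-z)P_z\to\mu\Phi_\mu$ there as $z\to\mu$. On the other hand, by Lemma \ref{le:h}, \eqref{single} and (R1),
$$
|\Gamma|\,P_z/J(z)=R(z)1_\Gamma\longrightarrow w:=R_+(\mu)1_\Gamma\quad\mbox{ in }H^1_{loc}(M)
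$$
as $z\to\mu$ from above. It follows that $1/J(z)\to0$, that $w=0$ on $\Gamma$, and that $w|_G$ is a multiple of $\Phi_\mu$.

In particular $\langle w,1_\Gamma\rangle=0$, so $w=0$ in $E$ by (R2). The equation $(L-\mu)w=1_\Gamma$ then says that $\pa_\nu w|_G=1$. Hence $\pa_\nu\Phi_\mu$ is constant on $\Gamma$.

The solution of \eqref{ibvp} in $G$ is $1-\sum_\mu e^{-\mu t}\Phi_\mu$, and for $t>0$ the series converges in $C^1(\overline G)$. So $G$ has the constant flow property, and Theorem A gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The space $M$ is analytic, diffeomorphic to $\RR^N$, and radiating by the Appendix.

We first reduce the second alternative in (I) to the first. Let $a(t)$ be the temperature of the given piece of hypersurface, and let
$$
S=\{x\in M:\ u(x,t)=a(t)\mbox{ for all }t>0\}.
$$
As $t\to0^+$, $a(t)\to0$, while $u\to1$ in $M\setminus\overline\Om$. So $S\subset\overline\Om$. Since $u$ is analytic in $x$, the set $S$ is a compact real analytic set of dimension $N-1$. Such a set carries a non-zero fundamental class modulo $2$ \cite{BH}. By Alexander duality, $M\setminus S$ has a bounded component $D$, and $\pa D\subset S$. The connected unbounded set $M\setminus\overline\Om$ lies in another component. Hence $D\subset\Om^*=\Om$.

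By Theorems \ref{th:inside} and \ref{th:outside}, $\Om$ (respectively $G$) is an isoparametric tube. Squared distance functions are strictly convex in $M$, so every closed connected minimal submanifold is a point. Thus the tube is a geodesic ball, and the concentric spheres inside it have constant mean curvature. Equivalently, for small $r$ the volume density in polar coordinates does not depend on the direction.

For a unit vector $H$ in a maximal flat through the center, this density is
$$
\prod_{\alpha>0}\left(\frac{\sinh r\alpha(H)}{r\alpha(H)}\right)^{m_\alpha},
$$
where $\alpha$ runs over the positive roots, with multiplicities $m_\alpha$. It is an entire function of $r$, whose zeros closest to the origin have modulus $\pi/\max_\alpha|\alpha(H)|$. So $\max_\alpha|\alpha(H)|$ is constant on the unit sphere of the flat. Since there are finitely many roots, the flat has dimension one.

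Finally, in case (II), let $k$ be an isometry fixing the center of $G$. The function $f\circ k-f$ is supported in $G$, and its heat flow vanishes on $\Gamma$. The first paragraph of the proof of Lemma \ref{le:h} shows that then $f\circ k=f$. In rank one these isometries act transitively on spheres, so $f$ is radial.
\end{proof}

\section{Proof of Theorem \ref{th:counter}}\label{s4}

It suffices to treat $N=3$ and then take products with flat tori. We first deform a system of two ordinary differential equations without changing its solutions at the points of $\pi\mathbb Z$. We then realize the new system inside a Laplace--Beltrami operator.

For $r\in[0,n\pi]$ and a large constant $c$, set
$$
Q_0=\begin{pmatrix}0&0\\0&3\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\sin2r\\ \sin r\end{pmatrix},\qquad
\delta=c+\int_0^r|\Phi|^2,\qquad \Psi=\frac\Phi\delta,
$$
and define the symmetric matrix $Q=Q_0-2(\Psi\Phi^T)'$. Note that $-\Phi''+Q_0\Phi=4\Phi$.

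\begin{lemma}\label{le:darboux}
Let $z\ne4$ and $-y''+Q_0y=zy$. Then
$$
v=y-I\Psi,\qquad\mbox{with }\ I=\frac{\Phi'\cdot y-\Phi\cdot y'}{z-4},
$$
solves $-v''+Qv=zv$, and $v=y$ at every point of $\pi\mathbb Z$.
\end{lemma}

\begin{proof}
Using $\delta'=|\Phi|^2$, one finds $\Psi''=\Phi''/\delta-2(\Psi\Phi^T)'\Psi$, that is, $-\Psi''+Q\Psi=4\Psi$. Also $I'=\Phi\cdot y$. Therefore
\begin{align*}
-v''+Qv&=zy-2(\Psi\Phi^T)'y-4I\Psi+2I'\Psi'+I''\Psi\\
&=zy-4I\Psi+(\Phi\cdot y'-\Phi'\cdot y)\Psi=zv .
\end{align*}
The last claim holds because $\Psi$ vanishes on $\pi\mathbb Z$.
\end{proof}

Taking $z=0$ and $y=(1,0)^T$, we get a solution $w=(p,q)^T$ of $w''=Qw$, namely
$$
p=1+\frac{\sin4r}{4\delta},\qquad q=\frac{\sin r\cos2r}{2\delta}.
$$
Let $(\theta,\phi)$ be the angles on $\mathbb T^2$. For a vector $v=(v_1,v_2)^T$ write $\hat v=v_1+\sqrt2\,v_2\cos\theta$, and set
$$
\Theta=\hat w,\qquad \alpha=Q_{22}-Q_{11}-\frac{Q_{12}}{\sqrt2}\cos\theta,\qquad
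g=dr^2+\alpha^{-1}d\theta^2+\alpha\,\Theta^4d\phi^2 .
$$
As $c\to+\infty$, $\Theta\to1$ and $\alpha\to3$ with all their derivatives. So, for large $c$, $g$ is an analytic metric close to a flat one. Its volume density is $\Theta^2$.

\begin{lemma}\label{le:realize}
If $-v''+Qv=zv$, then $F=\hat v/\Theta$ satisfies $\Delta_gF+zF=0$.
\end{lemma}

\begin{proof}
We have $\Theta^2\Delta_gF=(\Theta^2F_r)_r+(\alpha\Theta^2F_\theta)_\theta$. Put $\omega=pv_2-qv_1$. The first term is
\begin{align*}
\hat w\,\hat v''-\hat v\,\hat w''&=-z\Theta\hat v+\hat w\,\widehat{Qv}-\hat v\,\widehat{Qw}\\
&=-z\Theta\hat v+\omega\left[\sqrt2\,(Q_{22}-Q_{11})\cos\theta-Q_{12}\cos2\theta\right].
\end{align*}
Since $\Theta^2F_\theta=-\sqrt2\,\omega\sin\theta$, the second term is $-\sqrt2\,\omega\,(\alpha\sin\theta)_\theta$. By the choice of $\alpha$, it cancels the term in square brackets.
\end{proof}

For $s>0$, apply the two lemmas with $z=-s$ and $y=(y_s,0)^T$, where
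$$
y_s(r)=\frac{\cosh\sqrt s\,(r-n\pi/2)}{\cosh(\sqrt s\,n\pi/2)} .
$$
We obtain a solution $F_s$ of $\Delta_gF_s=sF_s$. On $\{r=j\pi\}$ we have $\Theta=1$ and $v=y$, so $F_s=y_s(j\pi)$ there. In particular $F_s=1$ on $\pa\Om$. Hence $F_s=s\int_0^\infty e^{-st}u(\cdot,t)\,dt$, where $u$ solves \eqref{ibvp}.

By uniqueness of the Laplace transform, each torus $\{r=j\pi\}$ is stationary. Since $y_s(\pi)=y_s((n-1)\pi)$, so is $\pa D$.

On $\{r=0\}$ the sum of the principal curvatures is, up to sign, $2\Theta_r/\Theta=2p'(0)+\sqrt2\,c^{-1}\cos\theta$, which is not constant. Finally, the coefficient of $\sqrt2\cos\theta$ in $\pa_rF_s$ at $r=0$ is
$$
v_2'(0)-q'(0)=\frac{2}{c(s+4)}-\frac1{2c}=-\frac{s}{2c(s+4)}\ne0 .
$$
So the constant flow property fails. \qed

\section*{Appendix}

We verify that a symmetric space $M$ of non-compact type is radiating. With the ordinary Fourier transform, the same argument applies to $\RR^N$.

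We use Helgason's Fourier transform $f\mapsto\tilde f(\zeta,b)$, where $\zeta\in\RR^\ell$, $\ell$ is the rank, and $b$ ranges over a compact manifold $B$. It is given by integration against a smooth kernel that is entire in $\zeta$. Two of its properties are needed \cite[Chapter III, Theorems 1.3 and 5.1]{He}.
\begin{itemize}
\item {\it Plancherel theorem.} The transform is an isometry of $L^2(M)$ into $L^2(\rho(\zeta)\,d\zeta\,db)$, where $\rho$ is smooth, and positive outside finitely many hyperplanes. It turns $L$ into multiplication by $|\zeta|^2+\lambda_0$.
\item {\it Paley--Wiener theorem.} The transforms of smooth functions supported in the closed ball of radius $a$ about the origin are exactly the smooth functions that are entire in $\zeta$, are $O((1+|\zeta|)^{-k}e^{a|\im\zeta|})$ for every $k$, uniformly in $b$, and satisfy a linear compatibility condition under the Weyl group. This condition is preserved on division by a Weyl-invariant polynomial.
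\end{itemize}

The first property shows that $L$ has no eigenvalues. For real $f,\varphi\in H^{-1}(M)$ supported in a fixed ball,
$$
\langle R(z)f,\varphi\rangle=\int_0^\infty\frac{\varrho(\kappa)\,d\kappa}{\kappa^2+\lambda_0-z},\qquad
\varrho(\kappa)=\int_{|\zeta|=\kappa}\int_B\tilde f\,\overline{\tilde\varphi}\,\rho\;db\,dS_\zeta .
$$
On compact subsets of $(0,+\infty)$, $\varrho$ and $\varrho'$ are bounded by $C\|f\|_{H^{-1}}\|\varphi\|_{H^{-1}}$. The same bound holds for $\int_0^\infty|\varrho|(1+\kappa^2)^{-1}d\kappa$. So the Cauchy integral is H\"older continuous up to $(\lambda_0,+\infty)$, uniformly for $\|\varphi\|_{H^{-1}}\le1$. This is (R1).

Let $\mu=\lambda_0+\kappa^2$ with $\kappa>0$, and take $\varphi=f$. Plemelj's formula gives
$$
\im\langle R_+(\mu)f,f\rangle=\frac{\pi}{2\kappa}\,\varrho(\kappa).
$$
If this is zero, then $\tilde f$ vanishes for $|\zeta|=\kappa$, and so $\tilde f/(\zeta\cdot\zeta-\kappa^2)$ is entire in $\zeta$. By the Plancherel theorem, $R(\mu+i\varepsilon)f$ converges in $L^2(M)$ to a function $w$ having this transform.

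Let $\eta$ be a smooth radial function supported in the unit ball. Division by a polynomial preserves the Paley--Wiener bounds when the quotient is entire. Hence $w*\eta$ is supported in a ball that does not depend on $\eta$. Letting $\eta$ tend to the Dirac mass, we see that $R_+(\mu)f=w$ has compact support. This is (R2).

\end{document}
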